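# A short proof of Budd's peeling theorem for infinite Boltzmann planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd proved that the perimeter in any lazy peeling of a critical infinite Boltzmann planar map is an explicit Doob transform of a random walk. We prove this for all critical weights, bipartite or not and with no tail condition, by differentiating Tutte's equation twice and taking an Abel mean. The proof uses no tree bijection, no one-cut lemma, no ratio limit theorem for fixed-size counts and no uniqueness theorem for harmonic functions. The same identities also give a short proof of Budd's scaling limit for the perimeter and volume.

## 1. Introduction

### 1.1 Setting

Maps are planar and rooted, with loops and multiple edges allowed. The *perimeter* of a map is the degree of its root face, and $|\mathfrak m|$ is its number of vertices. Let $\mathcal M_l$ be the set of finite maps of perimeter $l$. The set $\mathcal M_0$ consists of a single vertex.

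Fix weights $q_1,q_2,\ldots\ge0$ with $q_k>0$ for some $k\ge3$. They are *bipartite* if $q_k=0$ for all odd $k$. Let $w(\mathfrak m)$ be the product of $q_{\deg f}$ over the non-root faces $f$, and put
$$W_l(g)=\sum_{\mathfrak m\in\mathcal M_l}w(\mathfrak m)\,g^{|\mathfrak m|},\qquad P_l=W_l'.$$
A prime always means $\partial/\partial g$. Thus $P_l$ counts pointed maps, $W_0=g$ and $P_0=1$.

The weights are *admissible* if $P_2(1)<\infty$. Lemma 1 shows that there are then $c>0$ and $r\in(-1,1]$ such that
$$\sum_{l\ge0}P_l(1)\,(t/c)^l=\frac1{\sqrt{(1-t)(1+rt)}}.\tag{1}$$
Define, for $l,k\in\mathbb Z$,
$$h(l)=\sum_{0\le j<l}P_j(1)\,c^{-j}=[t^l]\,\frac{t}{(1-t)^{3/2}(1+rt)^{1/2}},\qquad
\nu(k)=\begin{cases}q_{k+2}\,c^k,&k\ge-1,\\ 2W_{-k-2}(1)\,c^k,&k\le-2.\end{cases}$$
These are the $h_r^{(1)}$ and $\nu$ of [B16]. As there, admissible weights are *critical* if
$$\sum_{k\ge0}\nu(k)\,h(k+1)=1.\tag{2}$$

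Let $\mathfrak m_N$ be chosen with probability proportional to $w$ among the maps in $\mathcal M_2$ with $N$ vertices. Perimeter 2 is the usual convention, obtained by doubling the root edge. For critical weights, Stephenson [St] proved that $\mathfrak m_N$ converges in law, in the local topology, as $N\to\infty$ along its possible values. The limit is an infinite map $\mathfrak m_\infty$, and is by definition the *infinite Boltzmann planar map*.

### 1.2 Lazy peeling

We describe lazy peeling by its effect on the unexplored map, which is initially the whole map. At each step an algorithm chooses a position along the root face, using the previous outcomes and possibly independent randomness. The edge at that position is deleted. Each *outcome* $s$ has a perimeter change $\Delta(s)$, a weight $w(s)$ and a volume $v(s)$.

| Outcome $s$ | $\Delta(s)$ | $w(s)$ | $v(s)$ |
|---|---|---|---|
| The edge borders a non-root face of degree $k\ge1$, which merges with the root face. | $k-2$ | $q_k$ | $0$ |
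| The edge is a bridge, and the piece at a specified one of its two ends is $\mathfrak f\in\mathcal M_j$, $j\ge0$. This piece is discarded. | $-j-2$ | $w(\mathfrak f)$ | $\lvert\mathfrak f\rvert$ |

The resulting maps are rooted at corners left by the deleted edge. In an infinite map at most one outcome is possible at each step. We write $l_n$ for the perimeter after $n$ steps and $V_n$ for the number of discarded vertices. By definition,
$$\nu(k)=\sum_{s:\,\Delta(s)=k}w(s)\,c^{\Delta(s)}.$$

Putting the edge back undoes a step. This gives the only combinatorial fact we need.

**(R)** *Fix $l\ge1$, a position, and an outcome $s$ with $l+\Delta(s)\ge0$. The step is a bijection from the maps in $\mathcal M_l$ that admit $s$ onto $\mathcal M_{l+\Delta(s)}$. Its inverse multiplies the weight by $w(s)$ and adds $v(s)$ vertices.*

### 1.3 The theorem

**Theorem A** (Budd [B16, Theorem 2]). *For any critical weights, $\nu$ is a probability measure and $\sum_k\nu(k)h(l+k)=h(l)$ for all $l\ge1$. For any peeling algorithm on $\mathfrak m_\infty$, the perimeter is a Markov chain with*
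$$\mathbb P(l_{n+1}=l+k\mid l_n=l)=\frac{h(l+k)}{h(l)}\,\nu(k).$$
*More precisely, if the outcomes $s_1,\dots,s_n$ keep the perimeter positive and take it from $2$ to $l$, then*
$$\mathbb P(\text{the first $n$ outcomes are }s_1,\dots,s_n)=\frac{h(l)}{h(2)}\prod_{i=1}^n w(s_i)\,c^{\Delta(s_i)}.\tag{3}$$

Peeling from the root face of the undoubled map is included: let the first step delete the added edge.

### 1.4 Earlier proofs, and what is new

The Doob transform description was found by Curien and Le Gall [CLG] for the simple peeling of triangulations and quadrangulations. Budd's proof of Theorem A starts from Stephenson's theorem, as ours does. It then uses:

1. the Bouttier–Di Francesco–Guitter bijection [BDG] and Miermont's admissibility criterion [Mi];
2. a singular expansion at the critical point, with a separate argument for non-regular weights, to find a radius of convergence;
3. ratio limits for partition functions of large maps;
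4. one-endedness of $\mathfrak m_\infty$ and finiteness of its faces;
5. Doney's uniqueness theorem for harmonic functions of killed random walks [Do].

The later accounts that I know, such as [BC] and [Cu], treat bipartite maps. They either quote the theorem or pass through ratio limits of fixed-size partition functions.

**The proof given here is new, and uses none of items 1–5.** It occupies Sections 2–4 and has three steps.

- One derivative of Tutte's equation gives (1).
- A second derivative gives $\lim_{g\uparrow1}W_l''/W_2''$, and $h$ appears in the answer.
- The peeling probabilities of $\mathfrak m_\infty$ are Abel means of those of $\mathfrak m_N$, so this limit determines them.

The only result quoted in the proof is the existence of $\mathfrak m_\infty$, which is needed to state the theorem. We use nothing about its structure. Section 5 is not needed for Theorem A. It gives a short proof of the other theorem of [B16], the scaling limit.

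Several formulas met on the way are classical. Completing the square is the quadratic method of Tutte and Brown [Tu, Br]. Lemma 1 is usually derived from Brown's one-cut lemma or from [BDG]; see [BG] and [B22, §2]. Formulas such as (8) are familiar from matrix models [Ey]. Identity (11) at $g=1$ is the Wiener–Hopf factorization of $\nu$, a point of view due to Budd [B16, B18].

## 2. The first derivative

Deleting the root edge gives, by (R), Tutte's equation
$$W_l=\sum_{k\ge1}q_kW_{l+k-2}+\sum_{i+j=l-2}W_iW_j\qquad(l\ge1).\tag{4}$$
Its derivatives for $l=1,2$ are
$$P_1=\sum_kq_kP_{k-1},\qquad P_2=2g+\sum_kq_kP_k.\tag{5}$$
Introduce the series
$$Q=\sum_{k\ge1}q_kz^{k-1},\qquad W=\sum_{l\ge0}W_lz^{-l-1},\qquad P=W',\qquad G=G_g(z)=\sum_{k\ge2}q_k\sum_{i+j=k-2}z^iP_j(g).$$

**Lemma 1.** *For admissible weights there are power series $S(g)$ and $R(g)$, convergent on $[0,1]$, such that $S$ and $R-g$ have nonnegative coefficients and*
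$$P=\frac1{\sqrt{(z-c_+)(z-c_-)}},\qquad c_\pm=S\pm2\sqrt R.$$
*For bipartite weights $S\equiv0$. Otherwise $S(1)>0$.*

*Proof.* First treat the $q_k$ as indeterminates. We work with formal power series in the $q_k$ whose coefficients are Laurent series in $1/z$ over $\mathbb Q[g]$. This ring contains $W$, because only finitely many maps have a given perimeter and given face degrees. Let $\mathcal A$ be the subring of series with no negative power of $z$.

Equation (4) says that $zW-QW-W^2\in\mathcal A$. So $Y=z-Q-2W$ satisfies $Y^2\in\mathcal A$. Differentiating in $g$ gives $YP\in\mathcal A$. Hence $YP$ equals the part of $zP-QP-2WP$ with nonnegative powers of $z$, that is,
$$YP=1-G.\tag{6}$$
Every term of $G$ contains some $q_k$, so $1-G$ is invertible in $\mathcal A$. Therefore
$$P^{-2}=Y^2(1-G)^{-2}\in\mathcal A.$$
But $P=z^{-1}+P_1z^{-2}+P_2z^{-3}+\cdots$, so $P^{-2}=z^2-2P_1z+3P_1^2-2P_2+O(1/z)$. The remainder must vanish. Thus
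$$P^{-2}=(z-S)^2-4R,\qquad\text{where } S=P_1,\quad 2R=P_2-P_1^2.$$
Expanding, we get
$$P_l=\sum_{j\ge0}\binom{2j}{j}\binom l{2j}R^jS^{l-2j}.\tag{7}$$

By (5), $2R=2g+\sum_kq_k(P_k-SP_{k-1})$. By (7), each $P_k-SP_{k-1}$ is a polynomial in $R,S$ with nonnegative coefficients. The series $S=P_1$ has nonnegative coefficients, and by induction on the total degree in the $q_k$ so does $R-g$.

We may therefore substitute the numerical weights. Since $S^2+2R=P_2$, both series converge at $g=1$. For bipartite weights $P_l=0$ for odd $l$, because the face degrees of a map have an even sum. Otherwise $q_k>0$ for some odd $k$, and $S(1)\ge q_kP_{k-1}(1)>0$ by (5) and (7). ∎

This proves (1), with $c=c_+(1)$ and $r=-c_-(1)/c$. Note that $c_+'>0$ and $|c_-|\le c_+$ on $(0,1)$.

## 3. The second derivative

**Lemma 2.** *For admissible weights and $0<g<1$,*
$$\sqrt R\;c_\pm'\,\bigl(1-G_g(c_\pm)\bigr)=\pm1.\tag{8}$$

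*Proof.* Put
$$H_l^\pm=[z^{-l-1}]\frac P{z-c_\pm}=\sum_{i+j=l-1}c_\pm^iP_j .$$
Then $H_0^\pm=0$, $H_1^\pm=1$ and $G_g(c_\pm)=\sum_kq_kH^\pm_{k-1}$. Lemma 1 gives
$$P'=\frac12\Bigl(\frac{c_+'}{z-c_+}+\frac{c_-'}{z-c_-}\Bigr)P,\qquad\text{that is,}\qquad P_l'=\tfrac12\bigl(c_+'H_l^++c_-'H_l^-\bigr).\tag{9}$$
Multiply the first form by $z-c_\mp$ and take the coefficient of $z^{-k}$. Since $c_++c_-=2S$ and $c_+-c_-=4\sqrt R$,
$$P_k'-c_\mp P_{k-1}'=S'P_{k-1}\pm2\sqrt R\,c_\pm'H^\pm_{k-1}.\tag{10}$$
The equations (5) are identities between convergent power series in $g$ with nonnegative coefficients. Differentiating them termwise gives
$$P_2'-c_\mp P_1'=2+\sum_kq_k\bigl(P_k'-c_\mp P_{k-1}'\bigr).$$
Substitute (10) on both sides. The terms in $S'$ cancel by (5), and what remains is (8). The series $\sum_k q_kH^+_{k-1}$ converges by (10), because $c_+'>0$, and it dominates $\sum_k q_kH^-_{k-1}$. ∎

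**Corollary 3.** *Let the weights be critical and let $l\ge1$, with $l$ even in the bipartite case. As $g\uparrow1$,*
$$P_2'\to\infty\qquad\text{and}\qquad\frac{P_l'}{P_2'}\to c^{\,l-2}\,\frac{h(l)}{h(2)}.$$

*Proof.* We have $H_l^+\uparrow c^{l-1}h(l)$. Hence $G_g(c_+)\uparrow G_1(c)=\sum_{k\ge0}\nu(k)h(k+1)=1$, and (8) gives $c_+'\to\infty$.

Suppose the weights are not bipartite, so that $|r|<1$. The series $G_1$ has nonnegative coefficients, and it is not constant because $q_k>0$ for some $k\ge3$. So
$$|G_g(c_-)|\le G_1(|c_-|)\to G_1(|r|c)<G_1(c)=1.$$
By (8), $c_-'$ stays bounded. By (9), $P_l'\sim\frac12c_+'\,c^{l-1}h(l)$.

If the weights are bipartite, then $c_-=-c_+$ and $H_l^-=-H_l^+$ for even $l$. So (9) gives $P_l'\sim c_+'\,c^{l-1}h(l)$. In either case both claims follow. ∎

*Remark on definitions.* Stephenson uses Miermont's definition of criticality. It agrees with (2), as noted in [B16]. This also follows from (8). Indeed Miermont's definition is equivalent to $P_2'(1)=\infty$ by [BCM], and $P_2'=2SS'+2R'$ diverges exactly when $c_+'=S'+R'/\sqrt R$ does.

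## 4. Proof of Theorem A

**Formula (3).** By conditioning on its auxiliary randomness, we may assume that the algorithm is deterministic. Fix $s_1,\dots,s_n$, and put $w_*=\prod_iw(s_i)$ and $v=\sum_iv(s_i)$. Let $E$ be the set of maps of perimeter 2, finite or infinite, that admit these successive outcomes.

Membership in $E$ depends only on a ball of fixed radius around the root. Indeed, each step is checked by walking along the current root face and then inspecting a face, or a finite piece, of prescribed size. Hence
$$\pi_N:=\mathbb P(\mathfrak m_N\in E)\longrightarrow\mathbb P(\mathfrak m_\infty\in E).$$

Write $W_2=\sum_Na_Ng^N$. Applying (R) $n$ times gives
$$\sum_Na_N\pi_Ng^N=w_*\,g^vW_l(g).$$
Differentiate twice and divide by $W_2''=P_2'$. Since $W_l$ and $W_l'$ are bounded on $[0,1]$, as $g\uparrow1$ we have
$$\frac{\sum_NN(N-1)a_Ng^{N-2}\,\pi_N}{\sum_NN(N-1)a_Ng^{N-2}}=w_*\,\frac{g^vP_l'+O(1)}{P_2'}.$$
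The left side is a weighted average of the $\pi_N$. Its denominator tends to infinity, so the weight of each fixed $N$ tends to zero. It therefore converges to $\mathbb P(\mathfrak m_\infty\in E)$.

By Corollary 3 the right side converges to $w_*c^{l-2}h(l)/h(2)$. (In the bipartite case, either $l$ is even or $w_*=0$.) Since $l-2=\sum_i\Delta(s_i)$, this is (3).

**The function $h$ is harmonic.** Put $d(l)=h(l+1)-h(l)$. This equals $c^{-l}P_l(1)$ for $l\ge0$ and vanishes for $l<0$. The derivative of (4) at $g=1$ reads
$$d(l)=\sum_k\nu(k)\,d(l+k)\qquad(l\ge1).$$
Condition (2) reads $h(1)=\sum_k\nu(k)h(1+k)$. Adding these equations gives $h(l)=\sum_k\nu(k)h(l+k)$ for all $l\ge1$.

So the probabilities (3) sum to one, and the peeling is almost surely defined at every step. Summing (3) over the outcomes with given values of $\Delta(s_i)$ shows that $(l_n)$ is the stated Markov chain.

**The measure $\nu$ has mass one.** Let $|z|=c$ and $0<g<1$. The series $Q$ converges absolutely by (2), since $h\ge1$ on the positive integers. So does $P$, since $|c_\pm(g)|<c$, and so does $W$, since $W_l\le P_l$. Thus (6) holds numerically. Dividing it by $zP$ gives
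$$1-\sum_sw(s)\,z^{\Delta(s)}g^{v(s)}=\bigl(1-G_g(z)\bigr)\sqrt{1-c_+(g)/z}\,\sqrt{1-c_-(g)/z},\tag{11}$$
where the sum is over all outcomes. Take $z=c$ and let $g\uparrow1$. The right side tends to $0$, so $\sum_k\nu(k)=1$. This completes the proof of Theorem A. ∎

By dominated convergence, (11) also holds at $g=1$.

## 5. The scaling limit

Critical weights are *regular* if $\sum_{k\ge0}\nu(k)C^k<\infty$ for some $C>1$. For such weights put
$$\mathcal L=\sum_{k\ge1}\nu(k)\sum_{p=1}^kh(p),\qquad \alpha_n=\bigl(\sqrt{1+r}\,\mathcal L\,n\bigr)^{2/3},\qquad\beta_n=\frac8{3c^2}\Bigl(\frac{\mathcal L}{1+r}\Bigr)^{1/3}n^{4/3}.$$
Let $\mathcal S$ be the $3/2$-stable Lévy process with no positive jumps and $\mathbb Ee^{\sigma\mathcal S_t}=e^{t\sigma^{3/2}}$ for $\operatorname{Re}\sigma\ge0$. Give each jump time $u$ an independent mark $\xi_u$ with density $(2\pi)^{-1/2}x^{-5/2}e^{-1/(2x)}$ on $(0,\infty)$. Set
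$$\mathcal Z_t=\sum_{u\le t}\xi_u(\mathcal S_u-\mathcal S_{u-})^2.$$
Let $\mathcal S^+$ be $\mathcal S$ conditioned to stay positive, and build $\mathcal Z^+$ from $\mathcal S^+$ in the same way.

**Theorem B** (Budd [B16, Theorem 3], after [CLG]). *For regular critical weights, in law for the Skorokhod topology,*
$$\bigl(l_{\lfloor nt\rfloor}/\alpha_n,\;V_{\lfloor nt\rfloor}/\beta_n\bigr)_{t\ge0}\longrightarrow(\mathcal S_t^+,\mathcal Z_t^+)_{t\ge0}.$$

The proof in [B16] finds the tail of $\nu$ and the limit law of the volume of a large disk, and then invokes the argument of [CLG]. We avoid these steps, because (11) already gives the joint transform of the two increments. We use three general results.

- **(F1)** If the value at time 1 of a rescaled random walk in $\mathbb R^2$ converges in law to that of a Lévy process, then the whole process converges in the Skorokhod topology [Ka, Theorem 16.14].
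- **(F2)** Started at $x>0$, the law of $\mathcal S^+$ on $[0,T]$ has density $\sqrt{\mathcal S_T/x}\;\mathbf 1\{\inf_{[0,T]}\mathcal S>0\}$ with respect to that of $\mathcal S$. This infimum is almost surely nonzero. Started at $0$, $\mathcal S^+$ is càdlàg, is positive at positive times, and has the same transitions [CC, §§1.2, 4.1].
- **(F3)** If a random walk satisfies $X_n/\alpha_n\to\mathcal S_1$ in law, then it oscillates. Kill it below zero and take its Doob transform by the renewal function of its strict descending ladder heights. From any fixed start, this chain converges under the same scaling to $\mathcal S^+$ started at $0$ [CC, §1.3, Theorem 1.1].

*Proof of Theorem B.* Take independent outcomes with law $w(s)c^{\Delta(s)}$, and let $(X_n,U_n)$ be the partial sums of $(\Delta(s),v(s))$. By (3), $(l_n,V_n)$ is the $h$-transform of this walk.

**Step 1: the unconditioned walk.** By Lemma 1, $G_g(z)=\Gamma(z,c_+(g),c_-(g))$, where
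$$\Gamma(z,a,b)=\sum_{k\ge2}q_k\,[t^{k-2}]\,(1-zt)^{-1}(1-at)^{-1/2}(1-bt)^{-1/2}.$$
The $k$th term has modulus at most $(k-1)q_k\max(|z|,|a|,|b|)^{k-2}$. So regularity makes $\Gamma$ analytic near $(c,c,-rc)$. At that point $\Gamma=1$, and termwise differentiation gives
$$\partial_z\Gamma=2\,\partial_a\Gamma=\mathcal L/c,\qquad \partial_b\Gamma=\tfrac12\sum_kq_k\,[t^{k-3}]\bigl((1-ct)(1+rct)\bigr)^{-3/2}.$$
Put $\delta=1-c_+(g)/c$. In the bipartite case $\partial_b\Gamma=0$ by parity. Otherwise $c_-(g)-c_-(1)=o(\delta)$, because $c_-'/c_+'\to0$. In both cases, as $z\to c$ and $g\uparrow1$,
$$1-G_g(z)=\mathcal L\,(1-z/c+\delta/2)+o(|1-z/c|+\delta).\tag{12}$$

In particular $1-G_g(c_+)\sim\frac32\mathcal L\delta$. Insert this in (8), using $\sqrt{R(1)}=(1+r)c/4$:
$$-(\delta^2)'\to\kappa:=\frac{16}{3(1+r)c^2\mathcal L}=\frac{2\beta_n}{\alpha_n^2},\qquad\text{so}\qquad\delta^2\sim\kappa\,(1-g).$$
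Now take $z=ce^{i\theta/\alpha_n}$ and $g=e^{-\lambda/\beta_n}$, with $\theta\in\mathbb R$ and $\lambda\ge0$. Then $\alpha_n\delta\to\mu:=\sqrt{2\lambda}$. By (11) and (12),
$$n\Bigl(\mathbb E\,e^{i\theta X_1/\alpha_n-\lambda U_1/\beta_n}-1\Bigr)\longrightarrow(i\theta-\mu/2)\sqrt{\mu+i\theta}.\tag{13}$$

We check that this is the exponent of the Lévy process $(\mathcal S,\mathcal Z)$. Let $\Pi$ be the intensity of the absolute jump sizes of $\mathcal S$. Then
$$\int(e^{-\sigma x}-1+\sigma x)\,\Pi(dx)=\sigma^{3/2},\qquad\int x(1-e^{-\sigma x})\,\Pi(dx)=\tfrac32\sigma^{1/2}.$$
The size-biased law of $\xi$ is the Lévy law, with Laplace transform $e^{-\sqrt{2\lambda}}$. Integrating this gives $\mathbb Ee^{-\lambda\xi x^2}=(1+\mu x)e^{-\mu x}$. With $\sigma=\mu+i\theta$, the Lévy–Khintchine formula therefore yields
$$\log\mathbb Ee^{i\theta\mathcal S_1-\lambda\mathcal Z_1}=\int\bigl((1+\mu x)e^{-\sigma x}-1+i\theta x\bigr)\Pi(dx)=\sigma^{3/2}-\tfrac32\mu\,\sigma^{1/2}.$$
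This is the limit in (13). By (F1), the rescaled walk $(X,U)$ converges to $(\mathcal S,\mathcal Z)$.

**Step 2: the perimeter.** The function $d$ of Section 4 is bounded by 1, by (1). It is harmonic on the positive integers, equals 1 at $0$, and vanishes below $0$. By optional stopping, $d(l)$ is the probability that the walk started at $l$ first enters $\mathbb Z_{\le0}$ at $0$. This is the probability that $l$ is a strict descending ladder height. So $y\mapsto h(y+1)$ is the renewal function in (F3). Applying (F3) to $l_n-1$ shows that $l_{\lfloor n\cdot\rfloor}/\alpha_n\to\mathcal S^+$.

**Step 3: the pair, away from time zero.** We change measure as in [CC, §4.1]. Start the perimeter chain and the walk $X$ at $x_n$, where $x_n/\alpha_n\to x>0$. Up to time $m=\lfloor nT\rfloor$, the law of $(l,V)$ has density
$$\frac{h(X_m)}{h(x_n)}\,\mathbf 1\{X_1,\dots,X_m>0\}$$
with respect to that of $(X,U)$. Since $h$ is monotone, Karamata's Tauberian theorem gives $h(l)\sim\mathrm{const}\cdot\sqrt l$. So these densities converge in law, jointly with the paths, to the density in (F2).

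The densities and their limit all have mean one, so they are uniformly integrable. Hence the rescaled pair converges to $(\mathcal S^+,\mathcal Z^+)$ started at $(x,0)$.

Return to $l_0=2$ and fix $\eta>0$. By Step 2 and the Markov property at time $\lfloor n\eta\rfloor$, the asserted convergence holds on $[\eta,\infty)$, provided that volume is counted from time $\eta$.

**Step 4: small times.** An outcome with $v(s)>0$ lowers the perimeter, and $h$ is nondecreasing. By (3), its conditional probability given the past is therefore at most $w(s)c^{\Delta(s)}$. By induction, $\mathbb Eg^{V_m}\ge\mathbb Eg^{U_m}$ for $0<g\le1$. Thus
$$\liminf_n\mathbb E\,e^{-V_{\lfloor n\eta\rfloor}/\beta_n}\ge\mathbb E\,e^{-\mathcal Z_\eta},$$
and the right side tends to 1 as $\eta\downarrow0$. Applying Step 3 from a time $\eta'<\eta$ and letting $\eta'\downarrow0$ also gives $\mathbb Ee^{-\mathcal Z^+_\eta}\ge\mathbb Ee^{-\mathcal Z_\eta}$.

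So the volume accumulated before time $\eta$ is negligible in probability as $\eta\downarrow0$, both for large $n$ and in the limit. By Step 2 the same holds for the maximal rescaled perimeter before time $\eta$. Letting $\eta\downarrow0$ in Step 3, by the standard approximation theorem [Bi, Theorem 3.2], proves Theorem B. ∎
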